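\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dG}{\mathrm d\Gamma}
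\newcommand{\Hg}{H^{\rm gas}}\newcommand{\HBF}{H^{\rm BF}}
\newcommand{\eps}{\varepsilon}\newcommand{\ph}{\varphi}
\newcommand{\fd}{\mathfrak d}\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathsf D}\newcommand{\sB}{\mathsf B}
\newcommand{\tXi}{\widetilde\Xi}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Bose Polaron Dynamics at High Density\\ and Arbitrarily Large Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study an impurity in a gas of $N=\rho\Lambda$ bosons in $\R^3$, with density $\rho$, volume $\Lambda$ and mean-field coupling. Lampart, Pickl and Spruck derived the translation-invariant Bogoliubov-Fröhlich dynamics for $\Lambda=\rho^\alpha$ with $\alpha<1/3$. For initial states with a bounded density of excitations, we derive it for every $\alpha>0$, as a norm approximation relative to the exact evolution of the gas without the impurity. For all but a vanishing fraction of the initial positions of the impurity, no upper bound on the volume is needed, so the thermodynamic limit may be taken before the high-density limit. If the evolution of the gas is replaced by its Bogoliubov approximation, as in the earlier work, the norm approximation holds for $\alpha<1$ and in general fails for $\alpha\geq1$.

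\tableofcontents

\section{Introduction}

An impurity in a Bose-Einstein condensate interacts only with the bosons in its vicinity. An effective theory for its motion should therefore be accurate once the gas is dense, whatever the size of the sample. The available derivations do not have this property, because they estimate the errors by the total number of excitations, which is proportional to the volume.

The scaling with density $\rho$, volume $\Lambda$ and coupling constant $1/\rho$ goes back to Dereziński and Napiórkowski \cite{DN}. The dynamics of the gas was studied in \cite{DFPP,PPS}. Petrat, Pickl and Soffer \cite{PPS} bound the number of excitations for $\Lambda=\rho^\alpha$, $\alpha<1$, and prove the Bogoliubov norm approximation for $\Lambda^3\ll\rho$. On a torus, Ferretti and Koskinen \cite{FK} and Ferretti \cite{Fe} justify the Hartree equation when $\Lambda\to\infty$ before $\rho\to\infty$, but do not describe the fluctuations. Local bounds on the excitations of mean-field bosons on a lattice are due to Lemm, Rademacher and Zhang \cite{LRZ}.

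With an impurity, the Bogoliubov-Fröhlich Hamiltonian was obtained on the unit torus in \cite{MS,LP,LT}. The work closest to ours is that of Lampart, Pickl and Spruck \cite{LPS}, whose setting we adopt. Their main result, \cite[Theorem~2.2]{LPS}, gives norm convergence to the translation-invariant Bogoliubov-Fröhlich dynamics for $\Lambda=\rho^\alpha$, $0<\alpha<1/3$.

In this article, we separate the motion of the impurity from the global approximation of the gas. Theorem~\ref{thm:A} derives the Bogoliubov-Fröhlich dynamics for all $0<\alpha<\infty$. Theorem~\ref{thm:B} removes the upper bound on $\Lambda$ altogether, for most initial positions of the impurity. Theorem~\ref{thm:C} shows that the approximation in the precise form of \cite{LPS} has the threshold $\alpha=1$. We add one hypothesis to those of \cite{LPS}: the initial excitations have bounded density. It holds for the example constructed there, and without it we still reach $\alpha<1/2$.

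Several tools are adapted from elsewhere. We use the excitation map of \cite{LNSS,LNS}, fluctuation observables as in the central limit theorem of \cite{BKS}, phase-space norms from time-frequency analysis \cite{Gr}, and a superstability argument in the sense of \cite{Ru}. Comparison with a truncated dynamics appears in \cite{RS}. Our truncation acts on the local density instead of the total number of excitations.

\subsection{Definition of the Model}

\paragraph{Microscopic Hamiltonian.}
Throughout, $V$ and $W$ are real, even Schwartz functions, and $v(p)=\int e^{-ipy}V(y)\,dy$ satisfies $v\geq0$ and $v(0)>0$. On $L^2(\R^3_x)\otimes L^2_{\rm sym}(\R^{3N})$, $N=\rho\Lambda$, we consider
\begin{equation}
H_\rho=-\frac{\Delta_x}{2m}+\Hg+\frac1{\sqrt\rho}\sum_{i=1}^NW(x-y_i),\qquad
\Hg=-\sum_{i=1}^N\frac{\Delta_{y_i}}2+\frac1\rho\sum_{i<j}V(y_i-y_j).
\end{equation}

\paragraph{Effective Hamiltonian.}
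Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, number operator $\cN$ and fields $\Phi(f)=a^*(f)+a(f)$. With $p=-i\nabla$ and $f_z=f(\,\cdot-z)$, the Bogoliubov-Fröhlich Hamiltonian on $L^2(\R^3_x)\otimes\cF$ is
\begin{equation}
\HBF=-\frac{\Delta_x}{2m}+\dG(\omega)+\Phi(\tau W_x),\qquad
\omega=\sqrt{\tfrac{p^4}4+p^2v(p)},\qquad \tau=\sqrt{\tfrac{p^2}{2\omega}}.
\end{equation}
Since $\omega^{-1/2}\tau W\in L^2$, the Kato-Rellich theorem shows that it is self-adjoint on the domain of $-\Delta_x+\dG(\omega)$.

\subsection{Condensate and Excitations}

\paragraph{Hartree Equation.}
Fix $\eta\in H^\infty(\R^3)$ with $\|\eta\|_2=1$ and put $L=\Lambda^{1/3}$. The condensate solves
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=h_t\ph_t,\qquad \ph_0=\eta(\,\cdot/L),\qquad h_t=\tfrac12p^2+V*|\ph_t|^2-\mu_t,
\end{equation}
where $\mu_t=(2\Lambda)^{-1}\int|\ph_t|^2\,V*|\ph_t|^2$. We set $u_t=\Lambda^{-1/2}\ph_t$, $P_t=|u_t\ra\la u_t|$ and $Q_t=1-P_t$.

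\paragraph{Excitation Representation.}
The excitation map $U_t$ sends $\sum_ku_t^{\otimes(N-k)}\otimes_s\chi_k$, with $\chi_k\in(Q_tL^2)^{\otimes_sk}$, to $\bigoplus_k\chi_k$. It is an isometry from $L^2_{\rm sym}(\R^{3N})$ into $\cF$. We denote by $U^{\rm Bog}_t$ the propagator (see \cite{LNS}) of
\[
H^{\rm Bog}_t=\dG(h_t+K_1)+\frac12\iint\big(K_2(y,y')a_y^*a_{y'}^*+{\rm h.c.}\big)\,dy\,dy',
\]
where $K_1=Q_t\ph_tv(p)\overline{\ph_t}Q_t$ and $K_2=(Q_t\otimes Q_t)[\ph_t(y)V(y-y')\ph_t(y')]$.

\paragraph{Bogoliubov Maps.}
By a Bogoliubov map we mean a bounded, invertible, real-linear map $Z$ on $L^2(\R^3)$ for which there is a unitary $U_Z$ with $U_Z\Phi(f)U_Z^*=\Phi(Zf)$. Particles and phonons in the infinite gas are related by
\[
\cT f=\tau\re f+i\tau^{-1}\im f .
\]
This map preserves $\im\la f,g\ra$ and is defined on the Schwartz space $\cS$. It is unbounded, so it has to be approximated by Bogoliubov maps.

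\section{Main Results}

All limits are taken along a sequence of parameters with $\rho,\Lambda\to\infty$ and $N=\rho\Lambda\in\mathbb N$. The time $T>0$ is arbitrary and fixed.

\subsection{Conditions}

Let $Z=Z^\Lambda$ be a family of Bogoliubov maps. We write $\gamma=\sum_js_j^2|e_j\ra\la e_j|$ for the one-particle density matrix of the quasi-free state $U_Z^*\Omega$.

\begin{condition}[Local Phonon Vacuum]\label{con:1}
We have $\gamma\ph_0=0$, and $Zf\to\cT f$ in $L^2$ for every $f\in\cS$.
\end{condition}

\begin{condition}[Bounded Density of Excitations]\label{con:2}
The function $\fd_\gamma=\sum_{|\beta|\leq10}\sum_js_j^2|\partial^\beta e_j|^2$ satisfies $\|\fd_\gamma\|_\infty\leq C$ and $\|\fd_\gamma\|_1\leq C\Lambda$.
\end{condition}

\begin{condition}[Growth Rate $\delta$]\label{con:3}
We have $\|Z\|\leq C\Lambda^\delta$ and $\tr\gamma\leq C\Lambda^{1+2\delta}$, where $0<\delta<1/3$.
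\end{condition}

For real $\eta$ and any $\delta$, Appendix~\ref{app:Z} provides families satisfying all three conditions. As in \cite{LPS}, the initial data are any vectors $\psi_0^\Lambda$ such that
\begin{equation}\label{eq:data}
U_ZU_0\psi_0^\Lambda\to\psi_0^\infty\quad\text{in }L^2(\R^3)\otimes\cF .
\end{equation}

\subsection{Dynamics Relative to the Gas}

We undo the exact evolution of the gas, pass to the phonon representation, and restore the free phonon evolution. The error of the effective description is then
\begin{equation}\label{eq:err}
{\rm Err}=\sup_{|t|\leq T}\Big\|e^{it\sqrt\rho\int W}e^{-it\dG(\omega)}U_ZU_0\,e^{it\Hg}e^{-itH_\rho}\psi_0^\Lambda-e^{-it\HBF}\psi_0^\infty\Big\|.
\end{equation}
The operator applied to $e^{-itH_\rho}\psi_0^\Lambda$ is an isometry that acts on the bosons only. For normalized states, $2\,{\rm Err}$ therefore bounds the trace norm of the difference between the microscopic and the effective reduced density matrix of the impurity.

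\begin{theorem}[Bogoliubov-Fröhlich Dynamics for All Exponents]\label{thm:A}
Let $0<\alpha<\infty$ and $\Lambda=\rho^\alpha$. Assume that
\begin{equation}\label{eq:flat}
\eta(y)=1+O(|y|^n)\quad\text{as }y\to0
\end{equation}
for an integer $n>3/(2\alpha)$. If Conditions~\ref{con:1} and~\ref{con:2} and \eqref{eq:data} hold, then ${\rm Err}\to0$.
\end{theorem}

In the next result the impurity starts near a point $L\zeta$ with $\eta(\zeta)>0$, where the density is $\eta(\zeta)^2\rho$. By the \emph{problem centered at $\zeta$} we mean the following. The origin is moved to $L\zeta$, so that $\eta$ becomes $\eta(\zeta+\cdot)$ and $Z$ is conjugated by the translation. In $\omega,\tau,\cT$ and $\HBF$, the potentials are replaced by $\eta(\zeta)^2V$ and $\eta(\zeta)W$. In the phase in \eqref{eq:err}, $\int W$ is replaced by $\eta(\zeta)^2\int W$. We denote the resulting error by ${\rm Err}_\zeta$.

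\begin{theorem}[Thermodynamic Limit]\label{thm:B}
Let $\rho\to\infty$ and $\Lambda/\rho^{3/2}\to\infty$, with no upper bound on $\Lambda$. Assume Condition~\ref{con:2}, and let $O\subset\R^3$ be a bounded measurable set on which $\eta>0$. For almost every $\zeta\in O$, let the problem centered at $\zeta$ satisfy Condition~\ref{con:1} and \eqref{eq:data}, with initial data measurable in $\zeta$. Then, for every $\kappa>0$,
\[
\big|\{\zeta\in O:\ {\rm Err}_\zeta>\kappa\}\big|\to0 .
\]
\end{theorem}

No flatness of the condensate is required here. Since the sequence of parameters is arbitrary, the theorem covers the limit $\Lambda\to\infty$ followed by $\rho\to\infty$. One of the families in Appendix~\ref{app:Z} meets the hypotheses at all $\zeta$ simultaneously. Both theorems are proven in Section~\ref{sec:inf}.

\subsection{Range of the Bogoliubov Approximation}

In \cite{LPS}, the gas is evolved backwards with $U_t^{\rm Bog}$. With $\nu_t=\int_0^t(\sqrt\rho\int W-\mu_s)\,ds$, the error considered there is
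\[
{\rm Err}^{\rm Bog}=\sup_{|t|\leq T}\Big\|e^{i\nu_t}e^{-it\dG(\omega)}U_Z(U_t^{\rm Bog})^*U_t\,e^{-itH_\rho}\psi_0^\Lambda-e^{-it\HBF}\psi_0^\infty\Big\|.
\]

\begin{theorem}[The Threshold $\alpha=1$]\label{thm:C}
Let $\Lambda=\rho^\alpha$, $\alpha>0$, and assume \eqref{eq:flat} with $n>3/(2\alpha)$.
\begin{itemize}
\item[a)] Assume Conditions~\ref{con:1} and~\ref{con:3} and \eqref{eq:data}. Put $d=1$ if Condition~\ref{con:2} holds and $d=2$ otherwise. If $\alpha(d+6\delta)<1$, then ${\rm Err}^{\rm Bog}\to0$.
\item[b)] Let $\alpha\geq1$ and let $\eta$ be real. There are a family $Z$ satisfying Conditions~\ref{con:1}--\ref{con:3} for every $\delta$, and data satisfying \eqref{eq:data}, such that $\liminf{\rm Err}^{\rm Bog}>0$. This remains true for any other choice of the real phase $\nu_t$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:bog}.

\begin{rem}
Part a) with $d=2$ contains \cite[Theorem~2.2]{LPS}. Its hypotheses imply Conditions~\ref{con:1} and~\ref{con:3} with $\delta<1/24$. They also include flatness of an order larger than $\frac92(\frac1\alpha-2)$, which exceeds $3/(2\alpha)$ for $\alpha<1/3$.
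\end{rem}

\begin{rem}
For volumes beyond every power of $\rho$, we do not prove convergence at a \emph{prescribed} position. By Proposition~\ref{prop:crit}, this would follow from a bound on the local energy of the gas at that position, uniform in the volume. Theorem~\ref{thm:B} uses only the spatial average of this energy.
\end{rem}

\subsection{Notation}

We write $\eps=\rho^{-1/2}$, $\la y\ra=(1+y^2)^{1/2}$ and $A_{00}=\la u_t,Au_t\ra$. The operator $A_i$ is $A$ acting on $y_i$, and $\dG(A)=\sum_iA_i$ also on the $N$-particle space. The symbol $a^\#$ stands for $a$ or $a^*$. We often omit the index $t$. Estimates are uniform in $|t|\leq T$ and hold for large $\rho$ and $\Lambda$, with constants independent of both. The Heisenberg derivative $\sD X=\partial_tX+i[\Hg,X]$ satisfies
\begin{equation}\label{eq:D}
(i\partial_t-\Hg)X\psi=i(\sD X)\psi+X(i\partial_t-\Hg)\psi .
\end{equation}
The reference state of the gas and its evolution are
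\[
\Xi_0=U_0^*\,\mathbf 1(\cN\leq N)\,U_Z^*\Omega,\qquad \Xi_t=e^{-it\Hg}\Xi_0 .
\]
In Sections~\ref{sec:fluct}--\ref{sec:inf} we assume Condition~\ref{con:2} and $\gamma\ph_0=0$. Then $\tr\gamma/N\to0$, and hence $U_ZU_0\Xi_0\to\Omega$. The bounds on $\ph_t$ from Lemma~\ref{lem:cond} are used throughout.

\section{Fluctuation Operators}\label{sec:fluct}

\subsection{Algebraic Identities}

For a one-particle operator $A$, define
\[
\sigma(A)=\eps\big(\dG(A)-NA_{00}\big).
\]
We factorize $V=V^1*V^2$, where $V^1$ is the convolution kernel of $(1-\Delta)^{-10}$ and $V^2=(1-\Delta)^{10}V$. Both are real and even, and they decrease rapidly together with their first twelve derivatives. Expanding the product gives
\begin{equation}\label{eq:H}
\Hg=\dG(h_t)+\cV_t-\tfrac12\Lambda V(0),\qquad \cV_t=\frac12\int\sigma(V^1_z)\sigma(V^2_z)\,dz .
\end{equation}
The multiplication operator $\cV_t$ is nonnegative, because $v\geq0$. For self-adjoint $A$ and $A'$,
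\begin{equation}\label{eq:ccr}
i[\sigma(A'),\sigma(A)]=-2\im\la A'\ph,A\ph\ra+\eps\,\sigma(i[A',A]).
\end{equation}
By \cite[Proposition~4.2]{LNSS}, conjugation with $U_t$ turns $a^*(u)a(u)$ into $N-\cN$ and $a^*(f)a(u)$ into $a^*(f)\sqrt{N-\cN}$, and leaves $a^*(f)a(g)$ unchanged, for $f,g\perp u$. With $\mathsf s=(1-\cN/N)_+^{1/2}$, this gives
\begin{equation}\label{eq:exc}
U\sigma(A)U^*=a^*(QA\ph)\,\mathsf s+\mathsf s\,a(QA^*\ph)+\eps\,\dG\big(Q(A-A_{00})Q\big)
\end{equation}
on the range of $U$. When $\sigma(A)$ is applied to a vector of $\cF$, we mean the right-hand side.

\subsection{Weighted Estimates}

Let $\fd=\fd_\gamma+\sup_{|t|\leq T}\sum_{|\beta|\leq5}|\partial^\beta\ph_t|^2$. Then $\|\fd\|_\infty\leq C$ and $\|\fd\|_1\leq C\Lambda$, where the supremum is controlled by integrating the time derivative. For $E\subset\mathbb Z^3$ put
\[
w_E(y)=\Lambda^{-1}+\sum_{z\in E}\la y-z\ra^{-4}.
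\]
The numbers $\int\la y-z\ra^{-4}\fd(y)\,dy$ are bounded and have sum $O(\Lambda)$. Enumerate $\mathbb Z^3$ and group its points by the integer part of the partial sums. This yields a partition of $\mathbb Z^3$ into $O(\Lambda)$ sets $E$ with
\begin{equation}\label{eq:weight}
\int w_E\,\fd\leq C_0 .
\end{equation}
A \emph{weight} is any $w=w_E$ obeying \eqref{eq:weight}. In particular, $w_\emptyset$ and all $w_{\{z\}}$ are weights. Constants will not depend on the weight. We have
\[
\Lambda^{-1}\leq w\leq C,\qquad |\partial^\beta w|\leq C_\beta w,\qquad w(y+z)\leq C\la z\ra^4w(y).
\]
Since $\|w^{1/2}Pf\|\leq C\Lambda^{-1/2}\|f\|$, the projections $P$ and $Q$ are bounded on $L^2(w\,dy)$, and by duality on $L^2(w^{-1}dy)$.

We set $\|A\|_w=\|w^{-1/2}Aw^{-1/2}\|$, $B=QwQ$ and $\cN_w=\dG(B)$. For $\chi\in\cF$ let $|\chi|_k=\|(\dG(w)+1)^{k/2}\chi\|$. For $N$-particle vectors let $|\psi|_k=|U\psi|_k$ and $|\psi|_*=|\psi|_1+\eps|\psi|_2$. Expanding the power of $\dG(w)$ and using $w\leq C$, we find
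\begin{equation}\label{eq:mom}
|\psi|_k^2\asymp\sum_{j=0}^kN^j\la\psi,B_1\cdots B_j\psi\ra\leq C_k\la\psi,(\cN_w+1)^k\psi\ra,
\end{equation}
where $\asymp$ means comparable up to constants depending on $k$. The \emph{local energy} is
\[
\cE_w(\psi)=|\psi|_1^2+\la\psi,\dG(Qp\cdot wpQ)\psi\ra+\sum_{j=1,2}\int w(z)\|\sigma(V^j_z)\psi\|^2dz .
\]

\begin{lemma}\label{lem:number}
We have $|a^\#(g)\chi|_k\leq C_k\|w^{-1/2}g\|\,|\chi|_{k+1}$. For self-adjoint $A$, we have $\|w^{-1/2}A\ph\|\leq C\|A\|_w$ and
\[
|\sigma(A)\psi|_k\leq C_k\|w^{-1/2}A\ph\|\,|\psi|_{k+1}+C_k\eps\|A\|_w|\psi|_{k+2}.
\]
\end{lemma}

\begin{proof}
With $\cM=\dG(w)+1$ we have $a_y\cM=(\cM+w(y))a_y$. Hence $\int w(y)\|\cM^ra_y\chi\|^2dy\leq C_r\|\cM^{r+1/2}\chi\|^2$ for all real $r$. Cauchy-Schwarz and duality give the bound on $a^\#(g)$, and also $|\dG(A)\chi|_k\leq C_k\|A\|_w|\chi|_{k+2}$. Moreover, $\|w^{1/2}\ph\|\leq C$, so that $|A_{00}|\leq C\Lambda^{-1}\|A\|_w$ and $\|Q(A-A_{00})Q\|_w\leq C\|A\|_w$. Now use \eqref{eq:exc}.
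\end{proof}

Commutators with $\cV_t$ lead to the operator
\[
\cJ(R)=\frac12\int\Big(\sigma(i[R,V_z^1])\,\sigma(V_z^2)+\sigma(V_z^1)\,\sigma(i[R,V_z^2])\Big)dz .
\]

\begin{lemma}\label{lem:J}
Let $R=R^*$ be a sum of three operators $|f\ra\la f'|$ with $|f|,|f'|\leq Cw$ and $\int(|f|^2+|f'|^2)/w\leq C$. Then
\begin{equation}\label{eq:sq}
\int w(z)^{-1}\|\sigma(i[R,V_z^j])\psi\|^2dz\leq C|\psi|_*^2,\qquad
|\la\psi',\cJ(R)\psi\ra|\leq C|\psi'|_*\,\cE_w(\psi)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $g_z=V_z^jf$. From $\int w(z)^{-1}|V^j(y-z)|\,dz\leq C/w(y)$ and Cauchy-Schwarz we get
\[
\int w(z)^{-1}|g_z\ra\la g_z|\,dz\leq Cw,\qquad\int w(z)^{-1}\|g_z\|^2dz\leq C .
\]
Consequently $\int w(z)^{-1}\|a^\#(Qg_z)\chi\|^2dz\leq C|\chi|_1^2$ and $\int w(z)^{-1}|\la\ph,g_z\ra|^2dz\leq C$. By \eqref{eq:exc}, $\sigma(|g_z\ra\la f'|)$ acts on excitation vectors as
\[
\la f',\ph\ra a^*(Qg_z)\mathsf s+\la\ph,g_z\ra\,\mathsf s\,a(Qf')+\eps a^*(Qg_z)a(Qf')-\eps\la\ph,g_z\ra\la f',\ph\ra\cN/\Lambda .
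\]
As $|\la f',\ph\ra|\leq C$, each term obeys the first bound in \eqref{eq:sq}. So does each term of the adjoint, after writing $a^*(Qf')a(Qg_z)=a(Qg_z)a^*(Qf')-\la Qg_z,Qf'\ra$.

For the second bound, interchange the two factors in the second term of $\cJ(R)$ and apply Cauchy-Schwarz with the weight $w(z)$. The interchange produces $\eps^2\dG(R')$, where
\[
R'(y,y')=-i\big(V(0)-V(y-y')\big)R(y,y').
\]
Estimating by the Hilbert-Schmidt norm, $\|R'\|_w\leq C$. On the $N$-particle space $\dG(w)\leq2\cN_w+C\rho$, so this term contributes at most $C|\psi'|_1|\psi|_1$.
\end{proof}

\section{Control of the Gas without the Impurity}\label{sec:gas}

We prove two bounds on the local energy. The first holds at a given point and is useful for polynomial volumes. The second concerns the spatial average and holds for all volumes.

\subsection{Local Bounds}

The relative density fluctuation is
\[
D(z)=\eps\big(\sigma(V_z^1),\sigma(V_z^2)\big)=\rho^{-1}\sum_i\mathbf V(y_i-z)-\mathbf V*|\ph|^2(z),\qquad\mathbf V=(V^1,V^2).
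\]
Choose a real $F\in C_c^\infty(\R^2)$ with $F(D)=D_1D_2/2$ for $|D|\leq1$. Let $\tXi_t$ be the evolution of $\Xi_0$ under the Hamiltonian \eqref{eq:H} with $\cV_t$ replaced by
\[
\widetilde\cV_t=\rho\int F(D(z))\,dz .
\]

\begin{prop}[Truncated Dynamics]\label{prop:trunc}
For $w\in\{w_\emptyset,w_{\{0\}}\}$ and every $k$,
\[
\cE_w(\tXi_t)\leq C,\qquad\|(i\partial_t-\Hg)\tXi_t\|\leq C_k\Lambda^{3/2}\rho^{-k}.
\]
\end{prop}

The square of a density fluctuation is only bounded by the second power of the local number of excitations. After truncation the first power suffices, and this will close the moment estimates.

\begin{lemma}\label{lem:sat}
Let $f$ be real with $\|f\|_\infty\leq C$ and $b:=\int|f||\ph|^2\leq C$. On symmetric functions of $N'\leq N$ variables, $S=\sum_i(f(y_i)-f_{00})$ satisfies
\[
\min\{S^2/\rho,\rho\}\leq C\,\dG\big(Q(|f|+b/\Lambda)Q\big)+Cb .
\]
\end{lemma}

\begin{proof}
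Let $\|\psi\|=1$, $g=f-f_{00}$, $S'=S-g_1$ and $\theta(x)=\max\{-\rho,\min\{x,\rho\}\}$. Put $X=\|\theta(S)\psi\|^2$ and $Y=\la\psi,\dG(Q|g|Q)\psi\ra$. Since $\theta(x)^2\leq x\theta(x)$ and $\theta$ is $1$-Lipschitz, symmetry gives
\[
X\leq N'\la\psi,\theta(S')g_1\psi\ra+N'\|g_1\psi\|^2 .
\]
We have $N'|g|_{00}\leq2\rho b$, and so $N'\|g_1\psi\|^2\leq C(\rho b+Y)$. Next, $\theta(S')$ does not act on $y_1$, and $g=PgQ+QgP+QgQ$. The first term is therefore at most
\[
2(2\rho bY)^{1/2}\|\theta(S')\psi\|+\rho Y .
\]
With $\|\theta(S')\psi\|\leq X^{1/2}+\|g_1\psi\|$, we obtain $X\leq C\rho(Y+b)$. Finally, $|g|\leq|f|+b/\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
In the first three steps, $w$ is an arbitrary weight.

\emph{Step 1: A norm transported by the free flow.} Let $g_t=e^{it\Delta/2}g_0$ with a fixed Gaussian $g_0$. Define a Hilbert norm by
\[
\|f\|_{X_t}^2=\iint\la p\ra^6\,w(q-tp)\,\big|\la e^{ip\,\cdot}g_t(\,\cdot-q),f\ra\big|^2dq\,dp .
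\]
By Galilei covariance, $e^{it\Delta/2}:X_0\to X_t$ is isometric. The factor $\la p\ra^6w(q-tp)$ lies between $c\la p\ra^2w(q)$ and $C\la p\ra^{10}w(q)$. Plancherel's theorem in $p$ thus yields
\begin{equation}\label{eq:X}
c\int w\,(|f|^2+|\nabla f|^2)\leq\|f\|_{X_t}^2\leq C\la f,\sB f\ra,\qquad\sB=\sum_{|\beta|\leq5}(\partial^\beta)^*w\,\partial^\beta .
\end{equation}
In particular $\|\ph_t\|_{X_t}\leq C$, and $P$ and $Q$ are bounded on $X_t$.

Suppose that a function of $y_1,\dots,y_j$ has bounded derivatives of order up to twelve in each variable. Then multiplication by it is bounded on $X_t^{\otimes j}$. Indeed, integration by parts bounds its matrix elements between wave packets by $C\prod_i\la(q_i-q_i',p_i-p_i')\ra^{-12}$. The square root of the phase-space weight changes by at most a fifth power of the same brackets, so the Schur test applies.

For $k\geq0$ we set
\[
G_k=N^{k/2}Q_1\cdots Q_k\tXi_t,\qquad\fm_k(t)=\|G_k\|_{X_t^{\otimes k}\otimes L^2(dY)},\qquad Y=(y_{k+1},\dots,y_N).
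\]
Our aim is to prove
\begin{equation}\label{eq:mk}
\fm_k(t)\leq C_k .
\end{equation}

\emph{Step 2: The initial state.} By \eqref{eq:weight}, $\tr\sB\gamma+\tr\sB\gamma\sB\leq C$. For a suitable choice of the $e_j$, the pair function $\la a_ya_{y'}\ra$ of the pure quasi-free state $U_Z^*\Omega$ is $\pi=\sum_js_j(1+s_j^2)^{1/2}e_j\otimes e_j$. From $0\leq(1+s_j^2)^{1/2}-1\leq s_j$ and $2\,\sB\otimes\sB\leq\sB^2\otimes1+1\otimes\sB^2$, we get
\[
\|(\sB^{1/2}\otimes\sB^{1/2})\pi\|\leq(\tr\sB\gamma\sB)^{1/2}+\tr\sB\gamma\leq C .
\]
Up to a constant, $\fm_k(0)^2$ is bounded by the expectation of the normal ordered $k$-th power of $\dG(\sB)$ in $U_Z^*\Omega$. By Wick's theorem, this is a finite sum of products of traces. A trace with one factor equals $\tr\sB\gamma$. Longer traces are bounded by products of the Hilbert-Schmidt norms of $\sB^{1/2}\gamma\sB^{1/2}$ and $(\sB^{1/2}\otimes\sB^{1/2})\pi$. Hence $\fm_k(0)\leq C_k$.

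For fixed $\Lambda$, the norm of $X_t$ is equivalent to that of $H^3$. The Dyson series therefore shows that $\fm_k$ is finite and bounded on $[-T,T]$ for fixed parameters.

\emph{Step 3: The hierarchy.} Let $D^Y$ be defined like $D$, with the sum restricted to $i>k$. Taking finite differences in the first $k$ particles gives $\widetilde\cV=\sum_{I\subset\{1,\dots,k\}}\cV_I$. Here $\cV_\emptyset$ depends only on $Y$, and for $I\neq\emptyset$
\[
\cV_I=\rho^{1-|I|}\int dz\int_{[0,1]^I}d\lambda\;F^{(|I|)}\Big(D^Y(z)+\rho^{-1}\sum_{i\in I}\lambda_i\mathbf V(y_i-z)\Big)\big[(\mathbf V(y_i-z))_{i\in I}\big].
\]
By Step 1, $\cV_I$ has norm at most $C\rho^{1-|I|}$ on $X_t^{\otimes k}$, uniformly in $Y$. Write $P_I=\prod_{i\in I}P_i$, and likewise $Q_I$. Since $i\partial_tQ=[h,Q]$,
\[
i\partial_tG_k=\Big(\sum_{i\leq k}h_i+H_Y\Big)G_k+N^{k/2}\sum_{I\neq\emptyset}\sum_{J\subset I}Q_I\cV_IP_JQ_{\{1,\dots,k\}\setminus J}\tXi_t ,
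\]
where $H_Y$ is self-adjoint on $L^2(dY)$. The potential in $h_i$ is bounded on $X_t$. Moreover $\sqrt NP=\sqrt\rho\,|\ph\ra\la u|$, so the term labeled $(I,J)$ has norm at most
\[
C\rho^{1-|I|+|J|/2}\,\fm_{k-|J|}.
\]
The exponent is nonpositive unless $I=J$ has one element, say $I=J=\{1\}$.

In this remaining case the term is $Q_1\sqrt\rho\,\cV_{\{1\}}\ph(y_1)G'$, where $G'$ is the scalar product in $y_1$ of $u$ with $N^{(k-1)/2}Q_2\cdots Q_k\tXi_t$. We use $|\nabla F(D)|\leq C\min\{|D|,1\}$ and \eqref{eq:X} to obtain
\[
\|\sqrt\rho\,\cV_{\{1\}}(\cdot,Y)\ph\|_{X_t}^2\leq C+C\int w(z)\,\rho\min\{|D^Y(z)|^2,1\}\,dz\leq C_k\Big(1+\sum_{i>k}B_i\Big).
\]
The last inequality holds on symmetric functions of $Y$. It follows from Lemma~\ref{lem:sat} with $f=V_z^j$, because $\rho D_j^Y(z)=S-kf_{00}$ and $\int w(z)|V_z^j|\,dz\leq Cw$. By symmetry and \eqref{eq:X}, the expectation of the right-hand side in $G'\in X_t^{\otimes(k-1)}\otimes L^2(dY)$ is at most $C_k(\fm_{k-1}^2+\fm_k^2)$.

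Duhamel's formula now gives $\fm_k(t)\leq\fm_k(0)+C_k\big|\int_0^t\sum_{j\leq k}\fm_j\big|$, and Grönwall's lemma proves \eqref{eq:mk}.

\emph{Step 4: Removing the truncation.} By \eqref{eq:mom} and \eqref{eq:mk}, $|\tXi_t|_k\leq C_k$ for all weights. Lemma~\ref{lem:number} gives $\|\sigma(f)^k\tXi_t\|\leq C_k$ whenever $f$ is real and $|f|\leq Cw$. We apply this to $f=\sum_{z\in E}\pm V^j_{z+z'}$, where $E$ belongs to our partition and $z'\in[0,1]^3$. Averaging over independent signs and using Jensen's inequality,
\[
\sum_{z\in E}\sigma(V^j_{z+z'})^{2k}\leq\big(\mathbb E\,\sigma(f)^2\big)^k\leq\mathbb E\,\sigma(f)^{2k}.
\]
Therefore
\[
\sup_z\|\sigma(V_z^j)^k\tXi_t\|^2\leq C_k,\qquad\int\|\sigma(V_z^j)^k\tXi_t\|^2dz\leq C_k\Lambda .
\]
Together with $\fm_1\leq C$, the case $k=1$ bounds $\cE_w(\tXi_t)$. Finally, $|\cV-\widetilde\cV|\leq C\rho\int|D|^2\mathbf 1(|D|>1)\,dz$ pointwise. This is bounded both by $C\rho\Lambda^2$ and by $C\rho\int|D|^{2k}dz$. Hence $\|(\cV-\widetilde\cV)\tXi_t\|^2\leq C_k\rho^{2-k}\Lambda^3$ for all $k\geq1$.
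\end{proof}

\subsection{Bounds on the Spatial Average}

\begin{prop}[Energy per Unit Volume]\label{prop:global}
For $w=w_\emptyset=\Lambda^{-1}$ we have $\cE_w(\Xi_t)\leq C$, without any relation between $\rho$ and $\Lambda$.
\end{prop}

\begin{proof}
Let $K=p^2/2+1$ and $\mathcal G=\dG(QKQ)+\cV+\Lambda$. We first show that
\begin{equation}\label{eq:coercive}
\la\psi,\mathcal G\psi\ra\asymp\Lambda\,\cE_w(\psi).
\end{equation}
Only the bound $\int\|\sigma(V_z^j)\psi\|^2dz\leq C\la\psi,\mathcal G\psi\ra$ requires an argument. For real $f\in L^1\cap L^\infty$, \eqref{eq:exc} shows that $U\sigma(f_z)\psi-\eps\,\dG(f_z)U\psi$ equals
\[
\big(a^*(Qf_z\ph)\mathsf s+\mathsf s\,a(Qf_z\ph)-\eps(f_z)_{00}\cN-\eps a^*(u)a(Qf_zu)\big)U\psi .
\]
The integral over $z$ of its squared norm is at most $C\la U\psi,(\cN+\Lambda)U\psi\ra$. Here we used $\int|f_z\ph\ra\la f_z\ph|\,dz\leq C$, $\int\|f_z\ph\|^2dz\leq C\Lambda$, $\int(f_z)_{00}^2\,dz\leq C/\Lambda$ and $\cN\leq N$.

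Choose an even Schwartz function $g\geq0$, with $g\geq1$ on the unit ball, whose Fourier transform is supported where $v\geq v(0)/2$. By Plancherel, $\int\sigma(g_z)^2dz\leq C\cV$. Also $|V^j|\leq g'*g$ with the integrable function $g'(y)=\sup_{|y'-y|\leq1}|V^j(y')|$. Young's inequality therefore gives $\int\dG(V_z^j)^2dz\leq C\int\dG(g_z)^2dz$ as multiplication operators on $\cF$. Applying the preceding comparison to $f=V^j$ and to $f=g$ proves \eqref{eq:coercive}.

Next let $R=K-QKQ=PK+KP-PKP$. From \eqref{eq:H},
\[
\sD\mathcal G=\dG(Q\,i[h,K]Q)+\partial_t\cV+i[\dG(R),\cV].
\]
Since $Ru=Ku$, every multiplication operator $f$ satisfies $\partial_t\sigma(f)+i[\dG(R),\sigma(f)]=\sigma(i[R,f])$. The last two terms therefore add up to $\cJ(R)$. Lemma~\ref{lem:J} applies to $R/\Lambda$, which is built from $\ph/\Lambda$ and $K\ph/\Lambda$. For the present weight $|\psi|_*\leq C|\psi|_1$, because $\cN/\Lambda\leq\rho$. Finally, $[h,K]$ is of first order with bounded coefficients. Thus $\pm\sD\mathcal G\leq C\mathcal G$. The claim follows from Grönwall's lemma and Proposition~\ref{prop:trunc} at $t=0$.
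\end{proof}

\section{Infinite-Volume Approximation}\label{sec:inf}

In this section $w=w_{\{0\}}$. The following criterion requires a priori information only on the gas without the impurity.

\begin{prop}\label{prop:crit}
Assume Conditions~\ref{con:1} and~\ref{con:2}, \eqref{eq:data}, and \eqref{eq:flat} with $\sqrt\rho\,L^{-n}\to0$. Suppose that there are curves $\Theta_t$ of $N$-particle vectors, continuous in $H^2$ and $C^1$ in $L^2$, such that
\[
\Theta_0=\Xi_0,\qquad\int_{-T}^T\|(i\partial_t-\Hg)\Theta_t\|\,dt\to0,\qquad\int_{-T}^T\cE_w(\Theta_t)\,dt\leq C .
\]
Then ${\rm Err}\to0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:trunc}, we can take $\Theta_t=\tXi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $e(\zeta)=\int_{-T}^T\cE_{w(\cdot-L\zeta)}(\Xi_t)\,dt$. Since $\int_Ow(y-L\zeta)\,d\zeta\leq C/\Lambda$, Proposition~\ref{prop:global} gives $\int_Oe(\zeta)\,d\zeta\leq C$.

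Fix $\zeta$ and put $c=\eta(\zeta)$. The substitution
\[
(\rho,\Lambda,V,W,\ph)\mapsto(c^2\rho,\ c^{-2}\Lambda,\ c^2V,\ cW,\ \ph/c)
\]
leaves $H_\rho$ and $u_t$ unchanged, and changes the local energy by at most a factor depending on $c$. It turns the problem centered at $\zeta$ into one that satisfies \eqref{eq:flat} with $n=1$, and we have $\sqrt\rho/L\to0$. For fixed $C_1$, apply Proposition~\ref{prop:crit} with $\Theta_t=\Xi_t$ to the subsequence on which $e(\zeta)\leq C_1$. It gives ${\rm Err}_\zeta\,\mathbf 1(e(\zeta)\leq C_1)\to0$ for almost every $\zeta$. By dominated convergence and Markov's inequality, $\limsup|\{{\rm Err}_\zeta>\kappa\}|\leq C/C_1$. Now let $C_1\to\infty$.
\end{proof}

For the rest of the section we assume the hypotheses of Proposition~\ref{prop:crit}.

\subsection{Cutoff in the Local Number of Excitations}

For a large fixed $M$, put $\cR=(1+\cN_w/M)^{-1}$ and $\Theta_t^M=\cR^2\Theta_t$. Constants are independent of $M$, while $o(1)$ refers to the limit at fixed $M$. We may assume $M\leq\rho$.

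\begin{lemma}\label{lem:cut}
For self-adjoint $A$ we have $\|[\sigma(A),\cR^2]\|\leq CM^{-1/2}\|A\|_w$. Moreover, $|\Theta_t^M|_4\leq CM^2$ and
\[
\int_{-T}^T\|(i\partial_t-\Hg)\Theta_t^M\|\,dt+\sup_{|t|\leq T}\|\Theta_t^M-\Xi_t\|\leq CM^{-1/2}+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, $|\cR\psi|_*\leq CM^{1/2}\|\psi\|$ and $|\cR^2\psi|_4\leq CM^2\|\psi\|$. Since $Bu=0$,
\begin{equation}\label{eq:commR}
[\sigma(A),\cR]=M^{-1}\cR\,\sigma([B,A])\,\cR .
\end{equation}
As $\|[B,A]\|_w\leq C\|A\|_w$, Lemma~\ref{lem:number} gives the commutator bound.

The operator $R=w-B=Pw+wP-PwP$ is built from $w\ph$ and $\ph/\Lambda$, so Lemma~\ref{lem:J} applies to it. We claim that
\begin{equation}\label{eq:stable}
\cE_w(\cR\psi)\leq C\cE_w(\psi).
\end{equation}
For the terms containing $\sigma(V_z^j)$, this follows from \eqref{eq:commR}, \eqref{eq:sq} and $[B,V_z^j]=-[R,V_z^j]$. For the other terms, write $\cR=\int_0^\infty e^{-\lambda}(e^{-\lambda B/M})^{\otimes N}d\lambda$. The contraction $e^{-\lambda B/M}$ commutes with $Q$ and increases $\int w(|f|^2+|\nabla f|^2)$ by at most a factor $e^{C\lambda/M}$. This proves \eqref{eq:stable} for large $M$.

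From \eqref{eq:H} we obtain $\sD\cN_w=\dG(Q\,i[p^2/2,w]Q)+\cJ(R)$. Since $|\nabla w|+|\Delta w|\leq Cw$, Lemma~\ref{lem:J} gives
\[
|\la\psi',(\sD\cN_w)\psi\ra|\leq C|\psi'|_*\,\cE_w(\psi)^{1/2}.
\]
With $\sD\cR=-M^{-1}\cR(\sD\cN_w)\cR$ and \eqref{eq:stable}, we conclude $\|(\sD\cR^2)\psi\|\leq CM^{-1/2}\cE_w(\psi)^{1/2}$. By \eqref{eq:D}, this bounds the integral in the lemma. The supremum is then bounded by Duhamel's formula and $\|(1-\cR^2)\Xi_0\|\leq CM^{-1/2}|\Xi_0|_1$.
\end{proof}

\subsection{Phonons in the Exact Gas}

Let $\cS_0=\{f\in\cS:\im\int f=0\}$. Fix a real $e\in\cS$ with $\int e=1$, and define for $f\in\cS_0$
\[
A_f=|f\ra\la e|+|e\ra\la f|-\Big(\int f\Big)|e\ra\la e|,\qquad\cW(f)=e^{i\sigma(A_f)} .
\]
The operator $A_f$ is self-adjoint, has a Schwartz kernel, and maps the constant function $1$ to $f$. The linearized dynamics is generated by
\[
\cL f=\tfrac i2p^2f-2V*\im f .
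\]
A direct calculation gives $\cL^2=-\omega^2$ and $\cT\cL=i\omega\cT$. The symbols in $e^{t\cL}=\cos t\omega+\omega^{-1}\sin(t\omega)\cL$ are smooth functions of $\omega^2$, and $\im\int\cL f=0$. Hence $e^{t\cL}$ preserves $\cS_0$. We write
\[
f_t=e^{-t\cL}f,\qquad\cI_t=U_ZU_0e^{it\Hg}.
\]

For families of operators, $X\approx X'$ will mean $\|(X-X')\psi\|\leq o(1)|\psi|_4$ for all $\psi$. All limits below are uniform in $|t|\leq T$ and for test functions in compact subsets of $\cS_0$. For the convergence $Zf\to\cT f$, this uniformity follows from the Banach-Steinhaus theorem.

\begin{lemma}\label{lem:weyl}
For $f,g\in\cS_0$ we have $|\cW(f)\psi|_k\leq C_k|\psi|_k$ and
\[
\cI_t\,\cW(g_t)\cW(f_t)\,\Xi_t\to e^{i\Phi(\cT g)}e^{i\Phi(\cT f)}\Omega .
\]
\end{lemma}

\begin{proof}
Up to a phase, $\cW(f)=(e^{i\eps A_f})^{\otimes N}$. Since $A_f$ is bounded on $L^2(w\,dy)$,
\[
e^{-i\eps A_f}Be^{i\eps A_f}\leq2B+C\eps^2w\leq C(B+N^{-1}).
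\]
Taking tensor powers and using \eqref{eq:mom} proves the first claim. In particular, $\approx$ is preserved under multiplication by operators $\cW(f)$ on either side.

Let $A=A_{f_t}$. By \eqref{eq:H} and \eqref{eq:ccr},
\[
\sD\sigma(A)=\sigma(A')-\eps\cJ(A),\qquad A'=\partial_tA+i[h,A]-2V*\im(\overline\ph A\ph).
\]
We have $\|V_z^j\|_w\leq C\la z\ra^4$ and $\|[A,V_z^j]\|_w\leq C\la z\ra^{-8}$, so $\eps\cJ(A)\approx0$ by Lemma~\ref{lem:number}. Also $\|A'\|_w\leq C$. By Lemma~\ref{lem:cond}, $\ph_t$ is bounded and converges locally to $1$ up to a constant phase. Up to that phase, $A'\ph$ therefore converges in $L^2(\la y\ra^4dy)$ to $\partial_tf_t+\cL f_t=0$. Lemma~\ref{lem:number} gives $\sigma(A')\approx0$. It follows that
\[
\sD\cW(f_t)=i\int_0^1\cW((1-\lambda)f_t)\,\big(\sD\sigma(A)\big)\,\cW(\lambda f_t)\,d\lambda\approx0 .
\]
Thus the unitary $X_t=\cW(g_t)\cW(f_t)$ satisfies $\sD X_t\approx0$. We apply \eqref{eq:D} and Duhamel's formula to $X_t\Theta_t^M$. With Lemma~\ref{lem:cut} we find
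\[
\|e^{it\Hg}X_t\Xi_t-X_0\Xi_0\|\leq CM^{-1/2}+o(1).
\]
As $M$ is arbitrary, it remains to treat $t=0$.

At $t=0$, \eqref{eq:exc} gives $U_0\sigma(A_f)\approx\Phi(f)U_0$. Indeed, $1-\mathsf s\leq\eps(\cN/\Lambda)^{1/2}$ and $\|w^{-1/2}(A_f\ph_0-f)\|\to0$, while $\|\Phi(Pf)U_0\|\leq\|Pf\|\to0$. Duhamel's formula in $\lambda$ yields $U_0\cW(f)\approx e^{i\Phi(f)}U_0$. Since $|\Xi_0|_4\leq C$, we obtain $\cI_0X_0\Xi_0=e^{i\Phi(Zg)}e^{i\Phi(Zf)}\Omega+o(1)$. Condition~\ref{con:1} completes the proof.
\end{proof}

The coupling to the impurity is not uniformly bounded and needs a separate argument.

\begin{lemma}\label{lem:field}
For $g\in\cS_0$, uniformly for $x$ in compact sets,
\[
\big\|\cI_t\,\sigma(W_x)\cW(g_t)\Theta_t^M-\Phi(e^{it\omega}\tau W_x)e^{i\Phi(\cT g)}\Omega\big\|\leq CM^{-1/4}+o(1).
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(A_{W_x})$. Lemma~\ref{lem:number} gives $\sigma(W_x)\approx\sigma$. Differentiating $\cW(-\lambda g_t)\sigma\cW(\lambda g_t)$ and using \eqref{eq:ccr}, we get
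\begin{equation}\label{eq:shift}
\sigma(W_x)\cW(g_t)\approx\cW(g_t)\big(\sigma-2\im\la W_x,g_t\ra\big).
\end{equation}
Let $F_\lambda=(e^{i\lambda\sigma}-1)/(i\lambda)$, and take $\lambda=M^{-1/4}$ and $\lambda'=M^{-3}$. We use three estimates. First,
\[
\|(\sigma-F_{\lambda'})\Theta_t^M\|\leq\lambda'\|\sigma^2\Theta_t^M\|\leq CM^{-1}.
\]
Second, the commutators of $F_\lambda$ and $F_{\lambda'}$ with $\cR^2$ have norm at most $\|[\sigma,\cR^2]\|\leq CM^{-1/2}$. Third, $\|\Theta_t-\Xi_t\|\to0$ and Lemma~\ref{lem:weyl} give $\|(F_{\lambda'}-F_\lambda)\Theta_t\|\leq C\lambda+o(1)$, since the corresponding bound holds in the Fock vacuum.

Together with Lemma~\ref{lem:cut}, these show that consecutive vectors in the list
\[
\sigma\Theta_t^M,\quad F_{\lambda'}\cR^2\Theta_t,\quad\cR^2F_{\lambda'}\Theta_t,\quad\cR^2F_\lambda\Theta_t,\quad F_\lambda\Theta_t^M,\quad F_\lambda\Xi_t
\]
differ by at most $CM^{-1/4}+o(1)$. We insert this into \eqref{eq:shift} and apply Lemma~\ref{lem:weyl} with $f=\lambda e^{t\cL}W_x$. Up to the stated error, the result is
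\[
e^{i\Phi(\cT g)}\big(\Phi(e^{it\omega}\tau W_x)-2\im\la e^{it\omega}\tau W_x,\cT g\ra\big)\Omega=\Phi(e^{it\omega}\tau W_x)e^{i\Phi(\cT g)}\Omega .\qedhere
\]
\end{proof}

\subsection{Convergence to the Effective Dynamics}

In the interaction picture, the effective solution and its generator are
\[
\psi_t^I=e^{it\dG(\omega)}e^{-it\HBF}\psi_0^\infty,\qquad H_t^I=-\frac{\Delta_x}{2m}+\Phi(e^{it\omega}\tau W_x).
\]

\begin{lemma}\label{lem:trial}
Let $\mathcal D$ be a core for $\dG(\omega)$ and $\kappa>0$. There is a finite sum $\psi_t^\kappa=\sum_j\xi_j(t)\otimes\chi_j$, where $\chi_j\in\mathcal D$ and the $\xi_j$ are $C^1$ curves in a finite-dimensional subspace of $C_c^\infty(\R^3)$, such that
\[
\sup_{|t|\leq T}\|\psi_t^\kappa-\psi_t^I\|+\int_{-T}^T\|(i\partial_t-H_t^I)\psi_t^\kappa\|\,dt\leq\kappa .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the domain of $-\Delta_x+\dG(\omega)$ with the graph norm. The operators $H_t^I$ are uniformly bounded from $\mathcal Y$ to $L^2\otimes\cF$. By density and unitarity, we may assume $\psi_0^\infty\in\mathcal Y$. Then $\psi^I$ is continuous in $\mathcal Y$ and $C^1$ in $L^2\otimes\cF$. Mollification in time approximates it in both senses by a $C^1$ curve in $\mathcal Y$. Approximate the initial value of this curve by an element of the dense subspace $C_c^\infty\otimes\mathcal D$ of $\mathcal Y$, and its derivative by a piecewise linear curve in that subspace. Integration in time gives $\psi^\kappa$.
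\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
The space $\cT\cS_0$ is dense in $L^2$, contained in the domain of $\omega$, and invariant under $e^{it\omega}$. The vectors $e^{i\Phi(\cT g)}\Omega$, $g\in\cS_0$, therefore span a core for $\dG(\omega)$. Take $\psi_t^\kappa=\sum_j\xi_j(t)\otimes e^{i\Phi(\cT g^j)}\Omega$ from Lemma~\ref{lem:trial}, and set
\[
\Psi_t=\sum_j\xi_j(t)\otimes\cW(g_t^j)\Theta_t^M .
\]
We decompose
\begin{equation}\label{eq:Hrho}
H':=H_\rho-\sqrt\rho\int W=\Hg-\frac{\Delta_x}{2m}+\sigma(W_x)+r_t(x),\qquad r_t=\sqrt\rho\,W*(|\ph_t|^2-1).
\end{equation}
By Lemma~\ref{lem:cond}, $r_t\to0$ uniformly on compact sets. Lemmas~\ref{lem:cut}--\ref{lem:field} and $\sD\cW(g_t^j)\approx0$ give
\[
\sup_{|t|\leq T}\|\cI_t\Psi_t-\psi_t^\kappa\|+\int_{-T}^T\big\|\cI_t(i\partial_t-H')\Psi_t-(i\partial_t-H_t^I)\psi_t^\kappa\big\|\,dt\leq C_\kappa M^{-1/4}+o(1).
\]
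Since $\cI_t$ is isometric, Duhamel's formula and \eqref{eq:data} yield
\[
\|e^{-itH'}\psi_0^\Lambda-\Psi_t\|\leq\kappa+C_\kappa M^{-1/4}+o(1).
\]
Hence $\limsup{\rm Err}\leq2\kappa+C_\kappa M^{-1/4}$. Let $M\to\infty$ and then $\kappa\to0$.
\end{proof}

\begin{rem}\label{rem:exist}
By Lemma~\ref{lem:weyl} at $t=0$, the projection onto the range of $\cI_0$ converges strongly to the identity. Thus $\psi_0^\Lambda=\cI_0^*\psi_0^\infty$ satisfies \eqref{eq:data} for every $\psi_0^\infty$.
\end{rem}

\section{Bogoliubov Approximation}\label{sec:bog}

\subsection{Validity Below the Threshold}

The leading error is cubic in the fields. Number estimates bound it by $\eps\Lambda^{3/2}$, which is the origin of the condition $\alpha<1/3$. Near a quasi-free state, its contributions from different points are almost orthogonal. We use this to reduce the bound to $\eps\Lambda^{1/2}$, up to powers of $\|Z\|$.

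\begin{proof}[Proof of Theorem~\ref{thm:C}a)]
Put $\lambda=\Lambda^\delta$ and $\varkappa=\lambda^3(\Lambda^d/\rho)^{1/2}$, so that $\varkappa\to0$. For $f\in\{V^1,V^2,W\}$, write \eqref{eq:exc} as
\[
\sigma(f_z)=\Phi(g_z)+\eps\,\dG(A_z)+e_z,\qquad g_z=Qf_z\ph,\qquad A_z=Q\big(f_z-(f_z)_{00}\big)Q,
\]
with $e_z=a^*(g_z)(\mathsf s-1)+{\rm h.c.}$ We have
\begin{equation}\label{eq:frame}
\int|g_z\ra\la g_z|\,dz\leq C,\qquad\int\|g_z\|^2dz\leq C\Lambda,\qquad\int A_z^2\,dz\leq C .
\end{equation}
A superscript $j$ refers to $f=V^j$. Normal ordering gives
\[
\dG(h_t)+\frac12\int\Phi(g_z^1)\Phi(g_z^2)\,dz=H_t^{\rm Bog}+\tfrac12\Lambda V(0)-\mu_t .
\]
The map $U_t$ intertwines the evolutions generated by $\dG(h_t)$ on the $N$-particle space and on $\cF$. By \eqref{eq:H} and \eqref{eq:Hrho}, the vector $e^{i\nu_t}U_te^{-itH_\rho}\psi_0^\Lambda$ therefore evolves with the symmetric generator
\begin{equation}\label{eq:gen}
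H_t^{\rm Bog}-\frac{\Delta_x}{2m}+\sigma(W_x)+r_t+R_t,\qquad R_t=\frac12\int\big(\sigma(V_z^1)\sigma(V_z^2)-\Phi(g_z^1)\Phi(g_z^2)\big)dz .
\end{equation}

\emph{Step 1: The quadratic dynamics.} Let $\cB_t=U_t^{\rm Bog}U_Z^*$. Then $\cB_t^*\Phi(g)\cB_t=\Phi(Z_tg)$, where $Z_0=Z$ and
\begin{equation}\label{eq:Zt}
\partial_tZ_t=Z_t\cL_t,\qquad\cL_tg=ih_tg-2Q\big(\ph\,V*\im(\overline\ph\,Qg)\big).
\end{equation}
As $\cL_t-ih_t$ is bounded, $\|Z_t\|\leq C\lambda$. For $x$ in a compact set, the curve $g(s)=\ph_s\,e^{(t-s)\cL}W_x$ satisfies $\|\partial_sg+\cL_sg\|\leq C/L$. This follows from Lemma~\ref{lem:cond} and $\|Pf\|\leq C\Lambda^{-1/2}\|f\|_1$. Since $\delta<1/3$, we obtain
\begin{equation}\label{eq:coupling}
Z_tQW_x\ph_t=Ze^{t\cL}W_x+O(\lambda/L)\to e^{it\omega}\tau W_x .
\end{equation}

Let $c$ and $b$ be the linear and antilinear parts of $Z_t$, and put $k_z=Z_tg_z$. By \eqref{eq:frame}, $\int|k_z\ra\la k_z|\,dz\leq C\lambda^2$. The density matrix of $\cB_t\Omega$ is $\gamma_t=b^*b$. The kernel $F_t(y,\cdot)=\cB_t^*a_y\cB_t\Omega$ of $b$ solves
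\begin{equation}\label{eq:F}
i\partial_tF_t=(h_t\otimes1)F_t+J_t,\qquad J_t=\frac12\int(g_z^1\otimes k_z^2+g_z^2\otimes k_z^1)\,dz .
\end{equation}
For any Hilbert norm $X$ in the first variable, $\|J_t\|_{X\otimes L^2}^2\leq C\lambda^2\sum_j\int\|g_z^j\|_X^2dz$. With $X=L^2$ we get $\tr\gamma_t\leq C\lambda^2\Lambda$. Under Condition~\ref{con:2}, we can also use the norms $X_t$ of \eqref{eq:X}, and get $\tr w\gamma_t\leq C\lambda^2$ for all weights. In either case $\sup_z|\tr A_z\gamma_t|\leq C\lambda^2\Lambda^{d-1}$. Since $\int|\tr A_z\gamma_t|\,dz\leq C\tr\gamma_t$, it follows that
\[
\int|\tr A_z\gamma_t|^2dz\leq C\lambda^4\Lambda^d .
\]

\emph{Step 2: The remainder.} Let $\chi\in\cF$ be a unit vector with at most $n_0$ particles. Constants may now depend on $n_0$. Normal ordering gives
\begin{equation}\label{eq:q}
q_z:=\cB_t^*\dG(A_z)\cB_t=\tr A_z\gamma_t+\dG(cA_zc^*+bA_zb^*)+\Pi_z+\Pi_z^*,
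\end{equation}
where $\Pi_z$ creates a pair whose wave function is the kernel of $cA_zb^*$. By \eqref{eq:frame}, $\int\|cA_zb^*\|_{\rm HS}^2\,dz\leq C\lambda^2\tr\gamma_t$. Hence
\[
\int\|q_z\chi\|^2dz\leq C\lambda^4\Lambda^d,\qquad\int\|a(k_z)\chi\|^2dz\leq C\lambda^2 .
\]
The operators $q_z$ and $a^\#(k_z)$ change the particle number by at most two. We can thus estimate their products by testing with another vector of bounded particle number and applying Cauchy-Schwarz in $z$.

For the quartic term this gives $\eps^2\|\int q_z^1q_z^2\chi\,dz\|\leq C\varkappa^2$. For the cubic term we write
\[
\Phi(k_z^1)q_z^2=a^*(k_z^1)q_z^2+q_z^2a(k_z^1)+[a(k_z^1),q_z^2].
\]
The integrals of the first two terms are $O(\lambda^3\Lambda^{d/2})$ on $\chi$. The commutator is a sum of terms $a^\#(c'A_z^2c''^*k_z^1)$ with $c',c''\in\{c,b\}$, where $A_z^2$ is the operator belonging to $V^2$. By \eqref{eq:frame}, $\|\int A_zf'_z\,dz\|^2\leq C\int\|f'_z\|^2dz$ for any family of vectors $f'_z$. The integrated commutator is therefore $O(\lambda^3\Lambda^{1/2})$. The other cubic term is the adjoint of one of the same form. With their prefactor $\eps$, both are $O(\varkappa)$.

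It remains to bound the terms containing $e_z$. Let $\cM=\cN+\Lambda$. By \eqref{eq:frame} and $1-\mathsf s\leq\cN/N$, the families $\Phi(g_z)$, $\dG(A_z)$ and $e_z$, viewed as maps from $\cF$ to $L^2(dz;\cF)$, are bounded by $C\cM^{1/2}$, $C\cM$ and $C\cM^{3/2}/N$, respectively. Formula \eqref{eq:q} with $A_z$ replaced by $1$ shows that $\|\cM^k\cB_t\chi\|\leq C_k(\lambda^2\Lambda)^k$. These terms thus contribute at most
\[
C\big(\lambda^4\Lambda/\rho+\lambda^5(\Lambda/\rho)^{3/2}+\lambda^6\Lambda/\rho^2\big)\leq C\varkappa .
\]
Altogether,
\begin{equation}\label{eq:R}
\|R_t\cB_t\chi\|^2+\int\big\|\big(\sigma(W_x)-\Phi(QW_x\ph)\big)\cB_t\chi\big\|^2dx\leq C\varkappa^2 .
\end{equation}

\emph{Step 3: Conclusion.} Apply Lemma~\ref{lem:trial} with a core consisting of vectors of bounded particle number. Conjugation with $\cB_t$ removes $H_t^{\rm Bog}$ from \eqref{eq:gen}. Apart from $\Delta_x$, what remains is bounded by a power of $\cN+1$ for fixed $N$. By \eqref{eq:coupling}, \eqref{eq:R} and $r_t\to0$, the curve $\psi_t^\kappa$ solves the conjugated equation up to an error of size $\kappa+o(1)$ in $L^1(dt)$. Since the generator is symmetric, differentiating the distance to the exact solution gives $\limsup{\rm Err}^{\rm Bog}\leq2\kappa$. Here $\kappa>0$ is arbitrary.
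\end{proof}

\subsection{Failure at and Above the Threshold}

The exact dynamics conserves the particle number locally. The Bogoliubov dynamics creates pairs mostly where the gas is densest, but takes the particles from the condensate as a whole. For $\Lambda\geq\rho$, this transfer can be detected by counting particles on the scale $L$.

\begin{proof}[Proof of Theorem~\ref{thm:C}b)]
Take $Z$ from Lemma~\ref{lem:Z} with $\ell=\kappa^{-3}=\log L$. Then $\|Z-1\|_{\rm HS}$ is bounded by a power of $\log L$. Let
\[
g=\eta^2-\int\eta^4,\qquad G=g(\,\cdot/L),\qquad Y_t=\sqrt\rho\,\Lambda^{-1}\sigma(G).
\]
We have $\int g\eta^2=0$, and $c_0:=\int g\eta^4=\int g^2\eta^2>0$ because $\eta$ is continuous and square integrable. The operator $A=i[p^2/2,G]$ satisfies $\|A\ph_t\|\leq C\Lambda^{1/2}L^{-2}$ and $\|Af\|\leq CL^{-1}\|f\|_{H^1}$. In particular, $G_{00}=O(L^{-2})$. By \eqref{eq:exc},
\begin{equation}\label{eq:Y}
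Y_t=\sqrt\rho\,\Lambda^{-1}\big(a^*(QG\ph)\mathsf s+{\rm h.c.}\big)+\Lambda^{-1}\dG\big(Q(G-G_{00})Q\big).
\end{equation}

\emph{The Bogoliubov state $\chi_t=\cB_t\Omega$.} Replacing $Z$ by $1$ changes the kernel $F_t$ by $o(\Lambda^{1/2})$ in $L^2$. For $Z=1$ we have $F_0=0$ and $J_0=K_2$ in \eqref{eq:F}. Moreover, by \eqref{eq:frame} and \eqref{eq:Zt}, the norms of $J_t$, $(h_s\otimes1)J_t$ and $\partial_tJ_t$ are then $O(\Lambda^{1/2})$. Dropping the projections in $K_2$ costs $O(1)$. Therefore
\[
\Lambda^{-1/2}\big\|F_t+it\,\ph_0(y)V(y-y')\ph_0(y')\big\|_2\leq Ct^2+o(1).
\]
The first term of \eqref{eq:Y} has zero expectation in $\chi_t$, which contains only even particle numbers. Hence
\begin{equation}\label{eq:YBog}
\la\chi_t,Y_t\chi_t\ra=c_0\|V\|_2^2\,t^2+O(|t|^3)+o(1).
\end{equation}

We also need $\|Y_t\chi_t\|\leq C$. Since $\tr\gamma_t\leq C\Lambda$, Wick's theorem gives $\|\cN^k\chi_t\|\leq C_k\Lambda^k$. This controls the second term of \eqref{eq:Y} and allows us to replace $\mathsf s$ by $1$ in the first. By \eqref{eq:Zt}, $\partial_t(Z_tG\ph_t)=Z_tA\ph_t$. Moreover, $Z$ is a contraction on real functions. Thus
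\[
\|\Phi(QG\ph_t)\chi_t\|=\|Z_tQG\ph_t\|\leq C\Lambda^{1/2}(1+\|Z\|L^{-2})\leq C\Lambda^{1/2},
\]
which suffices because $\rho\leq\Lambda$.

\emph{The exact state.} By Proposition~\ref{prop:trunc}, $\|\Xi_t-\tXi_t\|\to0$. Since $Y_t$ is a multiplication operator, its Heisenberg derivative under the truncated dynamics is $\sqrt\rho\,\Lambda^{-1}\sigma(A)$. We use \eqref{eq:exc}, the inequality
\[
\|\dG(QAQ)\psi\|^2\leq N\|A_1Q_1\psi\|^2+N^2\|A_1Q_1Q_2\psi\|^2,
\]
and \eqref{eq:mk} with $w=\Lambda^{-1}$. They give
\[
\sqrt\rho\,\Lambda^{-1}\|\sigma(A)\tXi_t\|\leq C(\sqrt\rho\,L^{-2}+L^{-1})\to0 .
\]
At $t=0$ the cutoff $\cN\leq N$ in $\Xi_0$ is negligible, since each moment of $\cN$ in $\chi_0$ is bounded by a power of $\log L$. It follows that $\|Y_t\tXi_t\|\leq C$ and $\la\tXi_t,Y_t\tXi_t\ra\to0$.

\emph{Comparison.} The expectations of the symmetric operator $Y_t$ in two vectors $\chi,\chi'$ differ by at most $\|\chi-\chi'\|(\|Y_t\chi\|+\|Y_t\chi'\|)$. For a small fixed $t\in(0,T]$, \eqref{eq:YBog} therefore implies
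\begin{equation}\label{eq:far}
\liminf\ \inf_{\theta\in\R}\|U_t\Xi_t-e^{i\theta}\cB_t\Omega\|>0 .
\end{equation}
Choose $\psi_0^\infty=e^{it\HBF}(\xi\otimes\Omega)$ with $\|\xi\|=1$, and $\psi_0^\Lambda$ as in Remark~\ref{rem:exist}. By Theorem~\ref{thm:A}, $e^{-itH_\rho}\psi_0^\Lambda=\xi\otimes\Xi_t+o(1)$ up to a phase. So ${\rm Err}^{\rm Bog}$ is at least the distance in \eqref{eq:far}, up to $o(1)$, whatever the choice of $\nu_t$.
\end{proof}

\appendix

\section{Control of the Condensate}

\begin{lemma}\label{lem:cond}
For every multi-index $\beta$ and large $L$,
\[
\|\partial^\beta\ph_t\|_\infty+\Lambda^{-1/2}\|\partial^\beta\ph_t\|_2\leq C_\beta L^{-|\beta|}.
\]
If \eqref{eq:flat} holds with $n\geq1$, then $|e^{i\theta_t}\ph_t(y)-1|\leq CL^{-n}\la y\ra^{n+2}$, where $\theta_t=\int_0^t(v(0)-\mu_s)\,ds$.
\end{lemma}

\begin{proof}
Let $\phi=e^{i\theta_t}\ph_t$ and $V_L=L^3V(L\,\cdot)$. The function $\eta_t=\phi(L\,\cdot)$ solves
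\[
i\partial_t\eta_t=-\tfrac12L^{-2}\Delta\eta_t+\big(V_L*(|\eta_t|^2-1)\big)\eta_t .
\]
As in \cite{DFPP,LPS}, we compare it with $e^{-itV_L*(|\eta|^2-1)}\eta$, which solves the equation up to $O(L^{-2})$ in every $H^k$. For $k\geq2$, the nonlinearity is locally Lipschitz on $H^k$, uniformly in $L$. Grönwall's lemma and a continuity argument show that $\eta_t$ is bounded in $H^k$. Rescaling and the Sobolev inequality give the first claim.

The difference $r=\phi-1$ solves $i\partial_tr=-\frac12\Delta r+\phi\,V*(\overline\phi r+\overline r)$. We regard this as a real-linear equation whose coefficients have bounded derivatives. Let $f(t)=\sum_{|\beta|\leq n+1}\|\la y\ra^{-n-2}\partial^\beta r\|_2$. Commuting $\la y\ra^{-n-2}$ with $\Delta$ costs one derivative, and the derivatives of order $n+2$ are $O(L^{-n-2})$ by the first claim. Thus $|f'|\leq Cf+CL^{-n-2}$. Taylor's theorem gives $f(0)\leq CL^{-n}$. Grönwall's lemma and the Sobolev inequality finish the proof.
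\end{proof}

\section{Examples of Bogoliubov Maps}\label{app:Z}

Let $\eta$ be real. Let $\ell\to\infty$ and $\kappa\to0$, with $\ell\leq L$ and $\kappa^2\geq1/L$. Put $\eta_\ell=\eta(\,\cdot/\ell)$ and $r=(p^2+\kappa^2)^{-1/2}$, and define
\[
S_0=4\,r\,\eta_\ell\,v(p)\,\eta_\ell\,r,\qquad S=Q_0S_0Q_0,\qquad Zf=(1+S)^{-1/4}\re f+i(1+S)^{1/4}\im f .
\]
For $\ell=L$, this is the construction of \cite[Appendix~D]{LPS}, up to normalizing constants.

\begin{lemma}\label{lem:Z}
The map $Z$ is a Bogoliubov map with $\|Z\|\leq C\kappa^{-1/2}$ and $\|Z-1\|_{\rm HS}\leq C\ell^3$, and it satisfies Condition~\ref{con:2}. If $\eta(0)=1$, it satisfies Condition~\ref{con:1}. If $\ell=L$, then Condition~\ref{con:1} holds for the problem centered at any $\zeta$ with $\eta(\zeta)>0$.
\end{lemma}

In particular, Condition~\ref{con:3} holds whenever $\kappa\geq\Lambda^{-2\delta}$.

\begin{proof}
Since $|p|^{-2}$ is locally integrable in three dimensions,
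\[
\tr\la p\ra^{10}S_0\la p\ra^{10}\leq C\iint\frac{\la q+k\ra^{20}}{|q+k|^2}\,v(q)\,|\widehat{\eta_\ell}(k)|^2dq\,dk\leq C\|\eta_\ell\|_{H^{10}}^2\leq C\ell^3 .
\]
The operator $S\geq0$ commutes with complex conjugation, so $Z$ preserves $\im\la f,g\ra$. The norm bounds follow from $\|S\|\leq C\kappa^{-2}$ and $|(1+S)^{\pm1/4}-1|\leq S$. As $Z-1$ is Hilbert-Schmidt, $Z$ is unitarily implementable by Shale's criterion. Furthermore,
\[
\gamma=\tfrac14\big((1+S)^{1/4}-(1+S)^{-1/4}\big)^2\leq S\leq2S_0+2(\tr S_0)P_0\leq2S_0+C|\ph_0\ra\la\ph_0| .
\]
This gives $\gamma\ph_0=0$ and $\|\fd_\gamma\|_1\leq C\Lambda$. Multiplication by $\eta_\ell$ is uniformly bounded on $H^{12}$, so $S_0\leq C|p|^{-2}\la p\ra^{-24}$. Since $\int|p|^{-2}\la p\ra^{-4}dp<\infty$, we also get $\|\fd_\gamma\|_\infty\leq C$.

Now let $S_\infty=4\eta(0)^2v(p)/p^2$. The functions $f$ with $\widehat f\in C_c^\infty(\R^3\setminus\{0\})$ form a core for it. For such $f$,
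\[
\eta_\ell\,v(p)\,\eta_\ell\,rf\to\eta(0)^2v(p)|p|^{-1}f\quad\text{in }L^1\cap L^2 .
\]
The operators $r:L^1\cap L^2\to L^2$ are uniformly bounded, $\|S_0P_0f\|\leq C\kappa^{-2}\Lambda^{-1/2}\to0$, and $Q_0\to1$ strongly. Hence $Sf\to S_\infty f$, and $S\to S_\infty$ in the strong resolvent sense.

For every $f\in\cS$ we also have $\la f,Sf\ra\leq C\|rQ_0f\|^2\leq C$. This controls the tails of the spectral measures, so $(1+S)^{\pm1/4}f\to(1+S_\infty)^{\pm1/4}f$. For $\eta(0)=1$ we have $1+S_\infty=\tau^{-4}$, which proves Condition~\ref{con:1}. For $\ell=L$, moving the origin to $L\zeta$ only replaces $\eta$ by $\eta(\zeta+\cdot)$ in the construction.
\end{proof}

\end{document}
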